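\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\let\geq\geqslant
\let\leq\leqslant

\DeclareMathOperator\sign{sign}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Divided Symmetrization on a Tree, Edge by Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Divide a monomial of degree $n-1$ by the product of the differences
$x_i-x_j$ along the edges of a tree on $n$ vertices, and symmetrize. By a
theorem of Petrov, the result counts certain permutations, up to sign. We give
a short direct proof. The ratio splits into one factor for each edge. When the
variables are chosen at random on concentric circles, these factors are
independent, and each has mean $0$ or $\pm1$. As an application we recover
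Petrov's probabilistic formula for a path.
\end{abstract}

\section{Introduction}

Consider a simple graph $G=(V,E)$ whose vertices are variables, ordered by
their indices: $x_1<\dots<x_n$. Each edge is written as $(x,y)$ with $x<y$.
The \textit{divided symmetrization} of a polynomial $f$ with respect to $G$ is
$$
DS_G(f)=\sum_{\pi}\pi\left(\frac{f}{\prod_{(x,y)\in E}(x-y)}\right),
$$
where $\pi$ runs over the permutations of $V$ and acts by substituting
$\pi(x)$ for each variable $x$. We work over $\mathbb{C}$. Nothing is lost by
this: with denominators cleared, Theorem \ref{tree} below is an identity of
polynomials with integer coefficients, so it then holds over every field.

We need one standard fact, compare \cite[Proposition 3.4]{Po}.

\begin{lemma}\label{poly}
$DS_G(f)$ is a polynomial. It is constant if $\deg f=|E|$, and zero if
$\deg f<|E|$.
\end{lemma}

\begin{proof}
All the denominators divide $\Delta=\prod_{x<y}(x-y)$, so
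$\Delta\cdot DS_G(f)$ is a polynomial. It is antisymmetric, hence divisible by
every $x-y$, hence by $\Delta$. The quotient has degree at most $\deg f-|E|$.
\end{proof}

Our subject is the value of this constant when $G$ is a tree and $f$ is a
monomial. For a path it was found by A.~Postnikov \cite[Proposition 3.5]{Po}.
He takes the constant term of a Laurent expansion of each summand. This leads
to a system of equations in nonnegative integers, which he solves by following
a lattice path through the monotone runs of the permutation. The formula for
all trees is due to F.~Petrov \cite[Theorem 2]{Pe}, whose proof is inductive.
A product formula for disconnected graphs gives a recurrence, the signed count
of permutations is shown to obey the same recurrence, and a sign-reversing
involution fixes the remaining additive constant. P.~Nadeau and V.~Tewari
\cite[Lemma 3.4]{NT} follow Petrov's route for a path.

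The proof below starts from Postnikov's idea, since averaging over circles is
a way to take a constant term. What we add is that Petrov's weights factor
each summand over the edges, and that the factors are independent. The
computation is then the one for a single edge, which is a geometric series.
It requires no recurrence, involution or analysis of runs.

\section{Tree}

We use the terminology of \cite{Pe}.

\begin{definition}
Fix a tree $T=(V,E)$ with $n$ vertices and a monomial
$C=\prod_{v\in V}v^{w(v)+1}$ of degree $n-1$. The \emph{weight} of a set of
vertices is the sum of $w$ over it, so $V$ has weight $-1$. Deleting an edge
$e=(x,y)$ cuts $T$ into two \emph{sides}. Let $k_e$ be the weight of the side
of $x$; the side of $y$ then has weight $-1-k_e$. The edge is \emph{regular}
if $k_e\geq0$, that is, if the side of $y$ is the negative one, and
\emph{inversive} if $k_e<0$. Put $\sign(C)=(-1)^s$, where $s$ is the number of
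inversive edges. A permutation $\pi$ of $V$ is \emph{$C$-acceptable} if
$\pi(x)<\pi(y)$ on every regular edge $(x,y)$ and $\pi(x)>\pi(y)$ on every
inversive one.
\end{definition}

\begin{theorem}[Petrov]\label{tree}
$DS_T(C)=\sign(C)\cdot\#\{\pi:\ \pi\text{ is $C$-acceptable}\}$.
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{factor}
\frac{C}{\prod_{(x,y)\in E}(x-y)}
=\prod_{e=(x,y)\in E}\frac{x^{k_e+1}y^{-k_e}}{x-y}
=\prod_{e=(x,y)\in E}\frac{(y/x)^{-k_e}}{1-y/x}.
\end{equation}
In $x^{k_e+1}y^{-k_e}$ the exponent of either endpoint is minus the weight of
the opposite side. For the edges at a vertex $v$, the sides opposite to $v$
partition $V\setminus\{v\}$, a set of weight $-1-w(v)$. So the exponents of
$v$ add up to $w(v)+1$, which gives \eqref{factor}.

Now give the variables independent random values, with $x_i$ uniform on the
circle $|z|=1/i$. By Lemma \ref{poly}, $DS_T(C)$ is a constant, so it equals
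the sum of the expectations of its $n!$ summands. By \eqref{factor}, the
summand of $\pi$ is
$$
\prod_{e\in E}\frac{z_e^{-k_e}}{1-z_e},\qquad
\text{where } z_e=\frac{\pi(y)}{\pi(x)}\ \text{ for } e=(x,y).
$$
The modulus $|z_e|$ is fixed. It is less than $1$ if $\pi(x)<\pi(y)$ in the
order of $V$, and greater than $1$ otherwise. The arguments of the $z_e$ are
uniform and independent. Indeed, grow $T$ from one vertex by attaching leaves:
each new ratio involves a new variable, whose argument is uniform and
independent of all the earlier ones.

Thus we may average each factor separately. For $z$ uniform on a circle
centred at $0$ we have $\Ex\,z^j=0$ for all integers $j\ne0$, and
$$
\frac{z^{-k}}{1-z}=
\begin{cases}
\phantom{-}\sum_{j\geq0}z^{j-k}&\text{if }|z|<1,\\[3pt]
-\sum_{j<0}z^{j-k}&\text{if }|z|>1,
\end{cases}
$$
with uniform convergence on the circle. Only a term with $j=k$ contributes to
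the mean, so
$$
\Ex\,\frac{z_e^{-k_e}}{1-z_e}=
\begin{cases}
\phantom{-}1&\text{if $e$ is regular and }\pi(x)<\pi(y),\\
-1&\text{if $e$ is inversive and }\pi(x)>\pi(y),\\
\phantom{-}0&\text{otherwise.}
\end{cases}
$$
The product over all edges is $\sign(C)$ if $\pi$ is $C$-acceptable, and $0$
if it is not.
\end{proof}

\section{Path}

As an application we derive the probabilistic formula \cite[Theorem 5]{Pe}.
The relations of Lemma \ref{rel} and their link with the game are Petrov's.
Our changes here are small: the normalization is read off from
Theorem \ref{tree}, and a conserved expectation takes the place of his maximum
principle.

Let $G$ be the path $x_0,x_1,\dots,x_n$, where $n\geq1$, and write
$\Phi=DS_G$. Put $y_k=x_0+\dots+x_k$ for $0\leq k\leq n$, and read the indices
of $y$ modulo $n+1$.

The edge $(x_k,x_{k+1})$ is regular for a monomial exactly when its degree in
$x_0,\dots,x_k$ is at least $k+1$. This holds for every edge and for each of
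the $n!$ terms obtained by multiplying out $y_0y_1\cdots y_{n-1}$. For such a
term only the identity permutation is acceptable (an observation made in
\cite[Section 3.3]{NT}), so Theorem \ref{tree} yields
\begin{equation}\label{norm}
\Phi(y_0y_1\cdots y_{n-1})=n!.
\end{equation}
This value is also among those computed by T.~Amdeberhan \cite{A}.

\begin{lemma}\label{rel}
Let $f$ and $g$ be homogeneous polynomials of degrees $n-1$ and $n-2$. Then
$$
\Phi(y_nf)=0,\qquad
\Phi\bigl(y_k(2y_k-y_{k-1}-y_{k+1})g\bigr)=0\quad(0\leq k\leq n).
$$
\end{lemma}

\begin{proof}
As $y_n$ is symmetric, $\Phi(y_nf)=y_n\Phi(f)=0$ by Lemma \ref{poly}. This
also settles the second relation for $k=n$. For $k<n$ it allows us to replace
$2y_k-y_{k-1}-y_{k+1}$ by $x_k-x_{k+1}$, since the two are equal if $k>0$ and
differ by $y_n$ if $k=0$. It remains to symmetrize $y_kR$, where
$$
R=\frac{g}{\prod_{0\leq i<n,\ i\ne k}(x_i-x_{i+1})}.
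$$
Let $H$ be the group of permutations preserving $\{x_0,\dots,x_k\}$. Then
$\sum_{\pi\in H}\pi(R)$ is a polynomial: apply the argument of
Lemma \ref{poly} first to $x_0,\dots,x_k$ and then to $x_{k+1},\dots,x_n$.
Being homogeneous of degree $-1$, it is zero. Since $H$ fixes $y_k$, the sum
of $\pi(y_kR)$ over every coset $\sigma H$ is zero as well.
\end{proof}

The game is played with $n$ coins on a cycle with vertices $0,1,\dots,n$.
While some vertex holds two or more coins, we select such a vertex, by any
rule depending on the past, and move one of its coins one step in a direction
chosen by a fair toss.

The game ends almost surely. To see this, generate the tosses by assigning to
each coin its own simple random walk, which it follows whenever it is moved.
Almost surely each of these walks visits every vertex. In an endless game some
coin would therefore visit every vertex. But an occupied vertex stays
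occupied, and $n$ coins cannot occupy $n+1$ vertices. When the game ends,
exactly one vertex is empty.

\begin{theorem}[Petrov]\label{game}
If the game starts with $c_i$ coins at vertex $i$, then it leaves vertex $n$
empty with probability $\Phi(y_0^{c_0}\cdots y_n^{c_n})/n!$.
\end{theorem}

\begin{proof}
Call $\Phi(y_0^{c_0}\cdots y_n^{c_n})$ the value of the position
$(c_0,\dots,c_n)$. A move at vertex $k$ turns a product $y_k^2g$ into
$y_ky_{k-1}g$ or $y_ky_{k+1}g$ with equal probabilities, so by Lemma \ref{rel}
it preserves the expected value. There are finitely many positions, so by
bounded convergence the initial value equals the expected final value. The
final value is $n!$ if vertex $n$ is empty, by \eqref{norm}, and $0$
otherwise, by Lemma \ref{rel}.
\end{proof}

\begin{remark}
As noted in \cite{Pe}, this gives
$$
\sum_{j=0}^n\Phi\bigl(h(y_j,y_{j+1},\dots,y_{j+n})\bigr)=n!\,h(1,\dots,1)
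$$
for every homogeneous polynomial $h$ of degree $n$, which is Petrov's form of
the cyclic identity of Postnikov \cite{Po}. Indeed, for $h=\prod t_i^{c_i}$
the $j$-th term is $n!$ times the probability that the game started from
$(c_0,\dots,c_n)$ leaves vertex $n-j$ empty, and these probabilities add up
to $1$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{A} T.~Amdeberhan, Explicit computations with the divided
symmetrization operator, \textit{Proc. Amer. Math. Soc.} \textbf{144} (2016),
2799--2810; arXiv:1406.0447.

\bibitem{NT} P.~Nadeau and V.~Tewari, Divided symmetrization and
quasisymmetric functions, \textit{Selecta Math.} \textbf{27} (2021);
arXiv:1908.10934.

\bibitem{Pe} F.~Petrov, Combinatorial and probabilistic formulae for divided
symmetrization, \textit{Discrete Math.} \textbf{341} (2018), 336--340;
arXiv:1512.07136.

\bibitem{Po} A.~Postnikov, Permutohedra, associahedra, and beyond,
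\textit{Int. Math. Res. Not.} (2009), no.~6, 1026--1106; arXiv:math/0507163.

\end{thebibliography}

\end{document}
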